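# A short proof of the illumination conjecture for 1-unconditional bodies in dimensions three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Vritsiou proved that a 1-unconditional convex body in $\mathbb R^n$, $n\in\{3,4\}$, other than a parallelepiped, is illuminated by $2^n-2$ directions forming opposite pairs. We give a short, self-contained proof. It rests on a criterion that deletes coordinates from a boundary point, and on the fact that among any three coordinates at most one can cause a certain obstruction. We also obtain short proofs of their higher-dimensional results.

## 1. Introduction

A direction $d$ *illuminates* a boundary point $x$ of a convex body $K\subset\mathbb R^n$ if $x+\lambda d\in\operatorname{int}K$ for some $\lambda>0$. The Hadwiger–Boltyanski conjecture says that $2^n$ directions suffice to illuminate the whole boundary, and that fewer suffice unless $K$ is a parallelepiped. The body $K$ is *1-unconditional* if it is invariant under all sign changes of the coordinates.

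We give a new proof of the following theorem of Sun and Vritsiou [8].

**Theorem 1.** *Let $n\in\{3,4\}$, and let $K\subset\mathbb R^n$ be a 1-unconditional convex body that is not a parallelepiped. Then $K$ is illuminated by a set of at most $2^n-2$ directions, consisting of pairs of opposite directions.*

The other main results of [8] follow with little additional work. Write $\mathbf 1=e_1+\dots+e_n$.

**Theorem 2.** *Let $n\ge3$, and let $K\subset\mathbb R^n$ be a 1-unconditional convex body, not a parallelepiped, with $e_1,\dots,e_n\in\partial K$. The conclusion of Theorem 1 holds under each of the following assumptions:*

- *(a) $\mathbf 1-e_i\in K$ for some $i$;*
- *(b) no extreme point of $K$ has a zero coordinate;*
- *(c) $n\ge4$ and $\mathbf 1-e_i-e_j\in K$ for all $i\ne j$.*

**Previous work.** Levi [5] settled the planar conjecture. In $\mathbb R^3$, the bound 8 was proved by Lassak [4] for centrally symmetric bodies, by Dekster [2] for bodies symmetric about a plane, and recently by Aiger, Har-Peled and Žužić [1] for all bodies. Gorodzha [3] proved the general bound $O(2^nn\log n)$. For 1-unconditional bodies that are also invariant under coordinate permutations, the conjecture was proved by Tikhomirov [9] in large dimensions and by Sun and Vritsiou [7] in all dimensions. Rotem, Schejter and Slomka [6] improved the bound for that class.

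These results do not imply Theorem 1, and the only earlier proof of it that I know is the one in [8]. In dimension four, that proof uses eleven propositions and lists twelve families of directions. Most are verified by a nested case analysis with several interdependent small parameters.

**What is new.** The statements are due to [8]; the contribution here is the proof. There are three main simplifications.

1. One criterion (Lemma 4), together with compactness, replaces the estimates with interdependent parameters.
2. Bodies containing some $\mathbf 1-e_i$ are treated by two short constructions, with no recursively defined illuminating sets.
3. A lemma on triples of coordinates (Lemma 8) turns the rest of the four-dimensional problem into a question about a graph on four vertices. One list of seven vectors, with a single vector changed in one case, handles ten of the eleven graphs. Only the 4-cycle, which also arises from a parallelepiped, needs a separate argument.

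Several ingredients are taken from [8]: sorting bodies by the unit cubes they contain, using perturbed coordinate directions, dropping one pair of sign patterns while shrinking an entry in the neighbouring patterns, and selecting sign patterns by parity (see also [6]). The six directions in Section 4 are from [8], and those in Section 5.1 are a variant of a family used there. Lemma 8 strengthens an extremal choice made in the three-dimensional argument of [8]. No result of these papers is assumed.

## 2. Deleting coordinates

Throughout, $n\ge3$ and $K$ is a 1-unconditional convex body that is not a parallelepiped. Let $\|\cdot\|$ be the norm with unit ball $K$. After a diagonal scaling we may assume $\|e_i\|=1$ for all $i$. The norm is *monotone*: if $|y_i|\le|x_i|$ for all $i$, then $\|y\|\le\|x\|$, because $y$ is a convex combination of sign changes of $x$. In particular,
$$\|x\|_\infty\le\|x\|\le\|x\|_1 .$$

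We say that $d$ *lights* $x\in K$ if $\|x-\lambda d\|<1$ for some $\lambda>0$. All our sets of directions are closed under negation, so this change of sign is harmless. It suffices to light the extreme points. Indeed, every $x\in K$ can be written as $\alpha p+(1-\alpha)q$ with $p$ extreme, $q\in K$ and $0<\alpha\le1$. If $p-\lambda d$ is interior, then so is $x-\alpha\lambda d$.

For $A\subset[n]=\{1,\dots,n\}$, let $x_A$ be the vector $x$ with its coordinates outside $A$ replaced by zero. Call $A$ *full* if $\mathbf 1_A\in K$. The set $[n]$ is not full, since $K$ is not the cube. Put
$$\theta=\max\{1/\|\mathbf 1_A\|: A\text{ is not full}\}<1,$$
and call a coordinate $x_i$ *small* if $|x_i|\le\theta$. By monotonicity,
$$\text{every }x\in K\text{ has a small coordinate in every set that is not full.}\tag{1}$$

**Lemma 3 (interior points).** *Let $A\subset[n]$ and $\|z_A\|_\infty<1$.*

*(a) If $a$ vanishes on $A$, $\|a\|<1$ and $a+\mathbf 1_A\in K$, then $\|a+z_A\|<1$. In particular, $\|z_A\|<1$ if $A$ is full.*

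*Now suppose that $k,l\notin A$ are distinct, that $A\cup\{k\}$ and $A\cup\{l\}$ are full, and that $z$ is supported on $A\cup\{k,l\}$.*

*(b) If $|z_k|+|z_l|<1$, then $\|z\|<1$.*

*(c) If $|z_k|,|z_l|\le\frac12$ and some $x\in K$ has $|x_k|+|x_l|>1$, then $\|z\|<1$.*

*Proof.* (a) With $\mu=\|z_A\|_\infty$, we have $\|a+z_A\|\le\|a+\mu\mathbf 1_A\|\le(1-\mu)\|a\|+\mu<1$.

(b) The body contains $\mathbf 1_A+se_k+(1-s)e_l$ for $0\le s\le1$. Hence $\|z\|\le\max(\|z_A\|_\infty,|z_k|+|z_l|)$.

(c) Let $a=(e_k+e_l)/2$. If $\|a\|=1$, take a linear functional $u\le1$ on $K$ with $u(a)=1$. Then $u(e_k)=u(e_l)=1$, so $u$ exceeds 1 at the point $|x_k|e_k+|x_l|e_l\in K$, a contradiction. Thus $\|a\|<1$. Since $a+\mathbf 1_A\in K$, part (a) and monotonicity apply. ∎

**Lemma 4 (deletion).** *Let $x\in K$, $d\in\mathbb R^n$, $T\subset[n]$ and $\lambda>0$. Suppose that $x_id_i>0$ and $\lambda|d_i|\ge1$ for all $i\in T$. If the remainder*
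$$r=(x-\lambda d)_{T^c}$$
*is interior to $K$, then $d$ lights $x$.*

*Proof.* The vectors $x-\mu\lambda d$ and $(1-\mu)x+\mu r$ agree outside $T$. For $i\in T$ and small $\mu>0$,
$$|x_i-\mu\lambda d_i|=|x_i|-\mu\lambda|d_i|\le(1-\mu)|x_i|.$$
By monotonicity, $\|x-\mu\lambda d\|\le1-\mu+\mu\|r\|<1$. ∎

If $d$ vanishes outside $T$, we may take $\lambda$ large, and the remainder is simply $x_{T^c}$.

Call an entry of a sign vector *lone* if it differs from all the other entries. A sign vector of length at least three has at most one lone entry.

**Lemma 5.** *For each nonconstant $\sigma\in\{\pm1\}^n$, choose a vector $w^\sigma$ with sign pattern $\sigma$, such that $w^{-\sigma}=-w^\sigma$. Obtain $d^\sigma$ from $w^\sigma$ by multiplying the entry with a lone sign, if there is one, by $\varepsilon$. For sufficiently small $\varepsilon\in(0,1)$, these $2^n-2$ vectors light every $x\in K$ with no zero coordinate.*

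*Proof.* If the sign pattern $\sigma$ of $x$ is nonconstant, apply Lemma 4 to $d^\sigma$ with $T=[n]$. Otherwise we may assume that all $x_i>0$. By (1), some $x_j$ is small. Let $\sigma$ be negative only at $j$, and take $T=[n]\setminus\{j\}$ and $\lambda=1/\min_i|w_i^\sigma|$. The remainder has norm at most $\theta+\varepsilon\lambda|w^\sigma_j|$. This is less than 1 for small $\varepsilon$, independently of $x$. ∎

## 3. Bodies with a full set of size $n-1$

**Proposition 6.** *If at least two sets of size $n-1$ are full, then the conclusion of Theorem 1 holds for $K$.*

*Proof.* We may assume that $\mathbf 1-e_{n-1},\mathbf 1-e_n\in K$. Then $K$ contains the parallelepiped
$$\{x\in[-1,1]^n:|x_{n-1}|+|x_n|\le1\}.$$
The inclusion is strict, so Lemma 3(c) is available with $A=[n-2]$.

Use the directions of Lemma 5, with the entries of every $w^\sigma$ having moduli $(\frac12,\dots,\frac12,1,1)$. It remains to light an extreme point $x$ with a zero coordinate.

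Suppose first that $x_{n-1}x_n\ne0$. Choose a nonconstant $\sigma$ agreeing with the signs of the nonzero coordinates of $x$. Let $\lambda>0$ be the first time at which one of the last two coordinates of $x-\lambda d^\sigma$ vanishes. At most one entry of $w^\sigma$ was shrunk, so $\lambda\le1$. Consequently all coordinates of $x-\lambda d^\sigma$ have modulus less than 1. This vector is supported on a full set, so it is interior.

Otherwise, say $x_n=0$. Since $x$ is extreme, it is a vertex of $[-1,1]^{n-1}\times\{0\}\subset K$. Put $\sigma_i=x_i$ for $i<n$. Put $\sigma_n=\sigma_{n-1}$, unless this makes $\sigma$ constant, in which case put $\sigma_n=-\sigma_{n-1}$. In both cases $\sigma_{n-1}$ is not lone. Thus the last two coordinates of $x-\frac12d^\sigma$ have modulus at most $\frac12$, and the others have modulus less than 1. Lemma 3(c) finishes the proof. ∎

**Proposition 7.** *If $n\ge4$ and exactly one set of size $n-1$ is full, then the conclusion of Theorem 1 holds for $K$.*

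*Proof.* Let the full set be $[n-1]$, and fix $0<t<1-\theta$. Use the following directions, where $\sigma\in\{\pm1\}^{n-1}$:

- *horizontal:* all $(\sigma,0)$, with the lone entry of $\sigma$, if any, multiplied by $t$;
- *vertical:* all $\pm(t\sigma,1)$, where $\sigma\ne\mathbf 1$ has an even number of minus signs.

Their number is $2^{n-1}+2(2^{n-2}-1)=2^n-2$. Let $x=(y,c)$ be an extreme point. We may assume $c\ge0$. Lemma 4 gives two rules.

(H) If $c<1$ and $y$ has no zero coordinate, then a horizontal direction lights $x$. Here $T=[n-1]$.

(V) If $c>0$ and $\sigma$ agrees with the signs of all non-small coordinates of $y$, then $(t\sigma,1)$ lights $x$. Here $T=\{n\}$ and $\lambda=1$; the remainder is interior because $\|y-t\sigma\|_\infty<1$.

If $c=0$, then $y\in\{\pm1\}^{n-1}$ by extremality, and (H) applies. So let $c>0$. If $y$ has two small coordinates, then at least two even sign vectors satisfy (V), and one of them is not $\mathbf 1$.

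Suppose that $y$ has at most one small coordinate. Since $[n]\setminus\{j\}$ is not full for any $j<n$, (1) forces $c\le\theta$. By (H), we may assume that $y_j=0$ for some $j$. The even sign vector agreeing with $y$ outside $j$ satisfies (V), and it differs from $\mathbf 1$ unless $y_i>0$ for all $i\ne j$. In that last case use the horizontal direction that is negative only at $j$, with $T=[n-1]\setminus\{j\}$ and $\lambda=1$. The remainder $te_j+ce_n$ has norm at most $t+\theta<1$. ∎

## 4. Apexes, and dimension three

Let $G$ be the graph on $[n]$ whose edges are the full pairs. We write $ij$ for $\{i,j\}$ and $ijk$ for $\{i,j,k\}$.

Call $k$ an *apex* of the triple $ijk$ if some $x\in K$ satisfies
$$|x_k|=1,\qquad |x_i|,|x_j|<1,\qquad \|x_{\{i,j\}}\|=1 .$$
If $k$ is not an apex, call the opposite pair $ij$ *good* in the triple.

**Lemma 8.** *An edge of $G$ is good in every triple containing it. Every triple has at most one apex, and hence at least two good pairs.*

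*Proof.* The first assertion follows from Lemma 3(a). Suppose that $i$ and $j$ are both apexes of $ijk$, witnessed by $x$ and $y$ respectively. By symmetry, assume $|x_k|\le|y_k|$. Since $|y_j|=1$, monotonicity gives $e_j+x_ke_k\in K$. As $|x_j|,|x_k|<1$, Lemma 3(a) with $a=x_ke_k$ gives $\|x_je_j+x_ke_k\|<1$. This contradicts the choice of $x$. ∎

We will use finite families $D=-D$ of vectors whose entries are $0$ or $\pm t^m$, where $t\to0^+$. Call $x\in\partial K$ *safe* if it has a neighbourhood in $K$, independent of $t$, that is entirely lit by one member of $D$ for all sufficiently small $t$. If every boundary point is safe, then by compactness $D$ illuminates $K$ for small $t$.

Say that a nonempty set $T$ *leads* $d$ if $d_i\ne0$ for $i\in T$, and $d_j/d_i\to0$ for all $i\in T$ and $j\notin T$. We have the following rule.

> **(R)** If $T$ leads $d\in D$, $x_id_i>0$ for all $i\in T$, and $\|x_{T^c}\|<1$, then $x$ is safe.

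To see this, take $\lambda=1/\min_{i\in T}|d_i|$, so that $\lambda d_{T^c}\to0$. On a small neighbourhood of $x$, the signs on $T$ are constant and the norm of the projection to $T^c$ is bounded away from 1. For small $t$, Lemma 4 therefore applies throughout this neighbourhood.

**Proof of Theorem 1 for $n=3$.** By Proposition 6, we may assume that $G$ has at most one edge. By Lemma 8, we can label the coordinates so that $12$ is good and neither $13$ nor $23$ is an edge. Take
$$D=\{\pm(1,t,0),\ \pm(-t,1,0),\ \pm(0,0,1)\}.$$
Let $x\in\partial K$. If $|x_3|<1$, apply (R) with the nonempty set $T=\{i\le2:x_i\neq0\}$. If $|x_3|=1$, then $|x_1|,|x_2|<1$ because $13$ and $23$ are not edges. Since $12$ is good, $\|x_{\{1,2\}}\|<1$, and (R) applies with $T=\{3\}$. ∎

## 5. Dimension four

Let $n=4$. By Propositions 6 and 7, we may assume that no triple is full.

### 5.1. The 4-cycle

Suppose that $G$ is a 4-cycle, with non-edges $12$ and $34$. Then $K$ strictly contains the parallelepiped
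$$\{x:|x_1|+|x_2|\le1,\ |x_3|+|x_4|\le1\}.$$
We may assume that some point of $K$ has $|x_3|+|x_4|>1$. Fix $0<t<1-\theta$, and put
$$u=(1,0,2,-t),\qquad v=(1,0,-t,2),\qquad w=(-1,0,\tfrac12,\tfrac12).$$
Use $\pm u,\pm v,\pm w$ and the six vectors obtained from them by exchanging the first two coordinates.

Let $x\in\partial K$. Both the assumptions and the set of directions are invariant under the exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$. So we may assume $|x_2|\le|x_1|$ and $|x_4|\le|x_3|$. By (1), $x_2$ and $x_4$ are small. Replacing $x$ by $-x$ if necessary, we may also assume that either $x_3>0$, or $x_3=0$ and $x_1<0$. Apply Lemma 4 as follows.

| Case | Direction | $T$ | $\lambda$ | Remainder |
|---|---|---|---|---|
| $x_1>0$ | $u$ | $\{1,3\}$ | $1$ | $(0,x_2,0,x_4+t)$ |
| $x_1=0$ | $u$ | $\{3\}$ | $\frac12$ | $(-\frac12,0,0,x_4+\frac t2)$ |
| $x_1<0,\ x_4\ne0$ | $w$ if $x_4>0$; $-v$ if $x_4<0$ | $\{1,3,4\}$ | large | $(0,x_2,0,0)$ |
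| $x_1<0,\ x_4=0$ | $w$ | $\{1\}$ | $1$ | $(0,x_2,x_3-\frac12,-\frac12)$ |

The first three remainders are interior by Lemma 3(a), and the last by Lemma 3(c). So these twelve directions illuminate $K$.

### 5.2. All other graphs

Let $D$ consist of the following seven vectors and their negatives:
$$
\begin{aligned}
d^1&=(1,\ t,\ -t^2,\ -t^2), & d^2&=(1,\ -t^3,\ t,\ t^2),\\
d^3&=(-t,\ 1,\ -t^2,\ t^2), & d^4&=(t^2,\ 1,\ t,\ -t^3),\\
d^5&=(t^2,\ t,\ -1,\ t^2), & d^6&=(-t^3,\ t^2,\ t,\ 1),\\
d^7&=(t^2,\ -t^2,\ -1,\ t).
\end{aligned}
$$
If $G$ is a triangle with an isolated vertex, replace $d^7$ by $\tilde d^7=(t,-t^2,-1,t^2)$. The labelling of the coordinates will be chosen in Step 4.

**Step 1: boundary points with no zero coordinate are safe.** The family $D$ contains all fourteen nonconstant sign patterns. For a point with such a pattern, use (R) with $T=[4]$.

Otherwise we may assume that all $x_i>0$. Since $124$ is not full, $x_j<1$ for $j=1$, $2$ or $4$. Apply (R) with $T=[4]\setminus\{j\}$ to $d^6$, $d^2$ or $d^4$, respectively.

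**Step 2: served pairs.** Each singleton leads one of $d^1,d^3,d^5,d^6$. Hence, by (R),
$$x\in\partial K\text{ is safe if }\|x-x_ie_i\|<1\text{ for some }i.\tag{2}$$
(The inequality forces $x_i\neq0$.)

Write $\{i,j,k,l\}=[4]$. Call the pair $ij$ *served* if every $x\in\partial K$ with $|x_k|+|x_l|<1$ is safe. By (2), only points with $x_ix_j\ne0$ need checking. There are two ways to serve a pair.

*First way.* Suppose that $ij$ leads two members of $D$ in which the products of the $i$th and $j$th entries have opposite signs. With their negatives, they give all four sign patterns on $ij$, so $ij$ is served by (R). This serves

- $12$, by $d^1,d^3$;
- $23$, by $d^4,d^5$;
- $34$, by $d^6,d^7$, or, if $d^7$ was replaced, $13$, by $d^2,\tilde d^7$.

*Second way.* Suppose that $j$ has degree three in $G$. Then it is enough that the singleton $\{i\}$ leads two such vectors. Indeed, choose $d\in D$ led by $\{i\}$ and having the signs of $x$ at $i$ and $j$. Apply Lemma 4 with $T=\{i\}$ and $\lambda=1$. For all points of $K$ near $x$ and all small $t$, the remainder $r$ satisfies $|r_j|<1$ and $|r_k|+|r_l|<1$. It is interior by Lemma 3(b) with $A=\{j\}$. This serves

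- $14$, by $d^1,d^2$, and $24$, by $d^3,d^4$, if vertex 4 has degree three;
- $13$, by $d^1,d^2$, if vertex 3 has degree three.

**Step 3: a sufficient condition.** Every boundary point is safe provided that

> $(*)$ every edge of $G$ is served, and every triple has a good pair that is served.

By Step 1, we need only consider $x\in\partial K$ with some $x_l=0$.

If two coordinates $x_i,x_j$ have modulus 1, then $ij$ is an edge. Also $|x_k|<1$, because no triple is full. Since $ij$ is served, $x$ is safe.

Otherwise at most one coordinate has modulus 1. Let $ij$ be a served good pair of the triple $ijk=[4]\setminus\{l\}$. If $|x_k|<1$, then $x$ is safe because $ij$ is served. If $|x_k|=1$, then $|x_i|,|x_j|<1$. Since $ij$ is good, $\|x_{\{i,j\}}\|<1$, and $x$ is safe by (2).

**Step 4: choosing the labels.** We arrange $(*)$ using Lemma 8. As $G$ is not a 4-cycle, there are three possibilities.

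*$G$ has a vertex of degree three.* Label it 4. If $G$ is complete, all six pairs are served. Otherwise label a non-edge $13$; the other five pairs are served. In both cases every edge is served. Every triple contains two served pairs, and at least one of them is good.

*$G$ is a triangle with an isolated vertex.* Label the triangle $123$. Its edges are served, and every triple contains one of them.

*$G$ is a disjoint union of paths.* The pairs $12,23,34$ are served. So it suffices to find a path through all four vertices, in the complete graph, that contains $G$ and a good pair of every triple. We then label the vertices in order along it.

If $G$ has two disjoint edges, every triple contains one of them, so any such path containing $G$ will do. Otherwise $G$ has at most two edges, and if there are two, they are adjacent. Name the vertices $p,q,r,s$ as follows.

1. Choose $pq$ good in both triples containing it, taking an edge of $G$ if there is one. If there is none, such a pair exists by counting: the four triples have at least two good pairs each, and there are only six pairs.
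2. Choose the names so that $pr$ is good in $prs$. If $G$ has a second edge, call it $pr$. Otherwise use the fact that one of $pr,ps$ is good in $prs$.
3. One of $qs,rs$ is good in $qrs$. Add it to the path $q-p-r$.

The resulting path has the required properties. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Part (a) follows from Propositions 6 and 7 when $n\ge4$, and from Theorem 1 when $n=3$. Part (b) is Lemma 5 with $w^\sigma=\sigma$, since it suffices to light the extreme points.

For (c), all sets of size $n-2$ are full. By (a), we may assume that no set of size $n-1$ is full. Regard the indices $1,2,3$ cyclically. If the triple $(\sigma_1,\sigma_2,\sigma_3)$ has a lone entry at $i$, put $m(\sigma)=i+1$. If it is constant, put $m(\sigma)=1$.

Fix $0<t<(1-\theta)/2$. Apply Lemma 5 with $w^\sigma$ having modulus 1 at $m(\sigma)$ and modulus $t$ elsewhere. (Vectors of this shape underlie the "deep illumination" of [7, 8].) The entry at $m(\sigma)$ is never lone, so it is not shrunk.

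It remains to light an extreme point $x$ with some $x_a=0$. There is an index $b\ne a$ such that $x_b$ is small and all coordinates outside $\{a,b\}$ are nonzero. Indeed, if $x$ has a second zero coordinate, take it as $b$; then $x$ is a vertex of the unit cube on the full set $[n]\setminus\{a,b\}$. Otherwise apply (1) to $[n]\setminus\{a\}$.

Let $\sigma$ agree with the signs of $x$ outside $\{a,b\}$. We can complete it to a nonconstant sign vector with $m=m(\sigma)\notin\{a,b\}$. If $a,b>3$, take $\sigma_a\ne\sigma_b$. Otherwise $\{a,b\}\cap\{1,2,3\}$ has the form $\{i\}$ or $\{i,i+1\}$.

- If it is $\{i\}$ and $\sigma_{i+1}=\sigma_{i+2}$, give $\sigma_i$ the opposite sign. Then $m=i+1$.
- In the remaining cases we can arrange $\sigma_i=\sigma_{i+2}=-\sigma_{i+1}$. Then $m=i+2$.

Apply Lemma 4 to $d^\sigma$ with $T=\{m\}$ and $\lambda=1$. The remainder $r$ satisfies $|r_a|+|r_b|\le\theta+2t<1$, and its other coordinates have modulus less than 1. It is interior by Lemma 3(b) with $A=[n]\setminus\{a,b,m\}$. ∎
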